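\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title{Infinite higher Chow groups modulo $\ell$ on powers of a variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cube of a very general principally polarized complex abelian variety of any dimension has infinite unramified cohomology and an infinite higher Chow group with $\Z/2$-coefficients. The same holds for the $3g$-th power of a very general curve of genus $g\geq1$. We also give a criterion in the spirit of Mumford's theorem that is valid at every prime $\ell$. If a smooth complex projective $d$-fold $X$ has a non-zero holomorphic $d$-form and Kodaira dimension $d-1$ or $d-2$, then $X^2$ or $X^4$ has an infinite higher Chow group with $\Z/\ell$-coefficients. The main tools are Pfister forms attached to vanishing theta constants and the Eichler--Shimura congruence.
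\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a prime number. The Chow groups modulo $\ell$ of a smooth complex projective variety can be infinite, although its cohomology modulo $\ell$ is finite. Schoen \cite{Sch02} gave the first example, using a theorem of Bloch and Esnault \cite{BE96}. Rosenschon--Srinivas \cite{RS10} and Totaro \cite{Tot16} treated the very general abelian threefold by means of Nori's isogeny translates of the Ceresa cycle \cite{Nor89}. Further examples are due to Diaz \cite{Dia21} and Scavia \cite{Sca24}; see also \cite{CTS26}. Schreieder \cite{Schr25} and Alexandrou \cite{Ale23} deduced that Griffiths groups can have infinite torsion. Alexandrou and Zhou \cite{AZ25} then carried these phenomena over to Bloch's higher Chow groups, in every bidegree in which they can occur.

These constructions start from cycles of codimension two on abelian varieties whose simple factors have dimension at most three. The other bidegrees are reached by multiplying with auxiliary varieties chosen for that purpose. One would like to know instead what the geometry of a given variety forces. Mumford's theorem on zero-cycles \cite{Mum69} suggests the following question. \emph{If $X$ carries a non-zero holomorphic form of positive degree, does some power of $X$ have an infinite higher Chow group with $\Z/\ell$-coefficients?} Powers cannot be avoided, since all these groups are finite for curves and surfaces. We answer the question for two large classes of varieties.

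\begin{theorem}\label{thm:abelian}
Let $g\geq1$. Let $A$ be a very general principally polarized complex abelian variety of dimension $g$, and let $C$ be a very general complex curve of genus $g$. If $W$ is one of $A^3$, $(JC)^3$ and $C^{3g}$, then the groups
\[
H^{3g}_{nr}(W,\Z/2)\quad\text{and}\quad \CH^{3g-1}(W,3g-3\,;\Z/2)
\]
are infinite.
\end{theorem}

More generally, this holds for the cube of every totally degenerate principally polarized abelian variety; see Theorem \ref{thm:degenerate}. For $g\leq5$ the variety $A$ is a Jacobian or a Prym variety, which is the source of the cycles in \cite{Nor89,Fak96}. No such description exists for larger $g$, and the proof does not use one.

The second result has no genericity assumption and holds at all primes.

\begin{theorem}\label{thm:kodaira}
Let $X$ be a smooth complex projective variety of dimension $d$ with $H^0(X,\Omega^d_X)\neq0$ and with Kodaira dimension $\kappa(X)\in\{d-1,d-2\}$. Put $W=X^4$ if $\kappa(X)=d-1$ and the Iitaka fibration is isotrivial, and put $W=X^2$ otherwise. Let $D=\dim W$. Then for every prime $\ell$ the groups
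\[
H^{D}_{nr}(W,\Z/\ell)\quad\text{and}\quad \CH^{D-1}(W,D-3\,;\Z/\ell)
\]
are infinite.
\end{theorem}

\begin{corollary}\label{cor:surfaces}
Let $S$ be a smooth complex projective surface with $p_g(S)>0$ that is not of general type. Then, for every prime $\ell$, the variety $S^2$ or $S^4$ has infinite unramified cohomology and an infinite higher Chow group with $\Z/\ell$-coefficients. If $S$ is any K3 surface or any abelian surface, then $\CH^3(S\times S,1\,;\Z/\ell)$ is infinite for every $\ell$.
\end{corollary}

These statements include varieties defined over $\overline\Q$. For regular surfaces the corollary has a converse. If $p_g=q=0$ and $S$ is not of general type, then $\CH_0(S)=\Z$ by \cite{BKL76}. For almost all $\ell$, no power of $S$ then has unramified cohomology modulo $\ell$ in positive degree.

The bidegree in both theorems is extremal. Indeed, $\CH^c(W,p\,;\Z/\ell)$ is finite if $c\geq\dim W$ or $c\leq p+1$ \cite[Lemma 2.4]{AZ25}, so $p=\dim W-3$ is the largest possible value.

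The results have the following limits. They show that $\CH^{D-1}(W,D-3)/\ell$ or $\CH^{D-1}(W,D-4)[\ell]$ is infinite, but they do not say which one. Theorem \ref{thm:abelian} does not cover $A$ itself or odd primes. The question above also remains open in general, for instance for very general hypersurfaces of large degree.

Both proofs rest on one principle. We find a single non-zero unramified class that can be written as $\sigma\xi-\xi$, where the automorphism $\sigma$ of $\C$ may be required to fix any given finitely generated subfield. This is impossible in a finite group. For Theorem \ref{thm:abelian}, we write down such a relation on the cube of an elliptic curve. A simple abelian variety of dimension at least two receives no non-constant map from an elliptic curve. Nevertheless, the following result lets us move the relation to $A^3$.

\begin{theorem}\label{thm:theta}
Let $A$ be any principally polarized complex abelian variety of dimension $g\geq1$, and let $L\subset A[2]$ be a Lagrangian subgroup. Let $b_L\in H^g(A,\Z/2)$ be the product of a basis of the annihilator of $L$ in $H^1(A,\Z/2)$. Then there are an elliptic curve $E$ and a non-zero class $x\in H^1(E,\Z/2)$ such that $b_L\times x$ vanishes at the generic point of $A\times E$.
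\end{theorem}

The reason is that a vanishing theta constant makes a Pfister form isotropic. We reach the vanishing locus by a density argument with isogenies of odd degree, similar in spirit to the one in \cite{BO20}.

For Theorem \ref{thm:kodaira}, we glue two Hecke correspondences along points with complex multiplication. Modulo a prime, the resulting curve contains the diagonal and a graph of Frobenius, and the Chebotarev theorem then produces the relation. The closest precedents are Flach's use of the Eichler--Shimura congruence \cite{Fla92} and Schoen's work on complex multiplication cycles over finite fields \cite{Sch99}.

In \S\ref{sec:prelim} we collect the preliminaries, including two non-vanishing criteria. In \S\ref{sec:pairings} we study two pairings, and in \S\ref{sec:inf} we establish the relations $\eta=\sigma\xi-\xi$. In \S\ref{sec:construction} we construct the elliptic curve of Theorem \ref{thm:theta}. The remaining results are proved in \S\ref{sec:main}.

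\subsection{Notation}
Cohomology is \'etale, except for that of the Zariski sheaves $\mathcal H^i$. We fix roots of unity and omit Tate twists; all fields of definition contain the roots of unity that are needed. We write $a\times b$ for exterior products and $(f)$ for the Kummer class modulo $2$ of a function $f$. A class \emph{vanishes generically} if it vanishes on a dense Zariski open subset.

\section{Preliminaries}\label{sec:prelim}

\subsection{Unramified cohomology and higher Chow groups}
Let $W$ be a smooth complex projective variety. The group $H^i_{nr}(W,\Z/n)=H^0(W,\mathcal H^i)$ consists of the classes in $H^i(\C(W),\Z/n)$ whose residues along all prime divisors vanish \cite{BO74}. It is a stable birational invariant. The groups $H^a(W,\mathcal H^i)$ have products, pullbacks and proper pushforwards, and hence an action of correspondences; see \cite{Ros96} and \cite[Appendice]{CTV12}.

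The Bloch--Kato conjecture, proved in \cite{Voe11}, gives an exact sequence
\begin{equation}\label{eq:BL}
H^i(W,\Z/n)\to H^i_{nr}(W,\Z/n)\to \CH^{i-1}(W,i-3\,;\Z/n)\to H^{i+1}(W,\Z/n);
\end{equation}
see \cite[\S2.4]{AZ25}. Thus it suffices to prove our theorems for unramified cohomology. It also gives exact sequences
\[
0\to H^i_{nr}(W,\Z/\ell)\to H^i_{nr}(W,\Z/\ell^{r})\to H^i_{nr}(W,\Z/\ell^{r-1}).
\]
Hence $H^i_{nr}(W,\Z/\ell)$ is infinite as soon as $H^i_{nr}(W,\Z/\ell^r)$ is infinite for one $r$.

\subsection{Galois differences}
If $W$ is defined over a finitely generated field $K\subset\C$, then $\Aut(\C/K)$ acts on $H^i_{nr}(W,\Z/n)$. We call $\eta\in H^i_{nr}(W,\Z/n)$ a \emph{Galois difference} if, for every sufficiently large finitely generated field $K\subset\C$, there are $\sigma\in\Aut(\C/K)$ and $\xi\in H^i_{nr}(W,\Z/n)$ with $\eta=\sigma\xi-\xi$.

\begin{lemma}\label{lem:difference}
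If $H^i_{nr}(W,\Z/n)$ contains a non-zero Galois difference, then it is infinite. Galois differences are preserved by correspondences and by exterior products with unramified classes.
\end{lemma}
\begin{proof}
Every unramified class and every correspondence is defined over a finitely generated field. In particular, if the group is finite, then $\Aut(\C/K)$ acts trivially on it for large $K$. Both assertions follow.
\end{proof}

\subsection{Specialization map}
The first non-vanishing criterion is a form of Gabber's degeneration argument \cite[Appendice]{CT02}.

\begin{lemma}\label{lem:sp}
Let $\OO$ be a henselian valuation ring of rank one in which $n$ is invertible. Assume that its strict henselization has algebraically closed fraction field. Let $\mathcal X$ be a smooth $\OO$-scheme of finite type, with generic fibre $X$ and special fibre $X_0$. Let $\mathcal G$ be a finite locally constant sheaf of $\Z/n$-modules on $\mathcal X$. Then $H^i(\mathcal X,\mathcal G)=H^i(X,\mathcal G)$. The resulting map
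\[
sp:H^i(X,\mathcal G)\to H^i(X_0,\mathcal G)
\]
is compatible with products and pullbacks, and it preserves generic vanishing.
\end{lemma}
\begin{proof}
Let $j$ denote the inclusion of the generic fibre. By assumption, $Rj_*\Z/n=\Z/n$ on $\operatorname{Spec}\OO$. Smooth base change gives $Rj_*j^*\mathcal G=\mathcal G$ on $\mathcal X$, which proves the first assertion. Suppose that a class vanishes outside a nowhere dense closed subset $Z\subset X$. We apply the first assertion to $\mathcal X\setminus\overline Z$, whose special fibre is dense in $X_0$.
\end{proof}

\subsection{The Hodge--Tate map}
Fix an isomorphism $\C\simeq\overline\Q_\ell$. For $W$ smooth and projective of dimension $D$, the Hodge--Tate decomposition gives a surjection
\[
\operatorname{HT}:H^D(W,\Z_\ell)\otimes\C_\ell\to H^0(W,\Omega^D_W)\otimes\C_\ell .
\]
It is compatible with exterior products and correspondences \cite{Fal88}. The next lemma is a variant of the theorem of Bloch and Esnault \cite{BE96}; see \cite{FKW24,CD} for related statements. We include the proof because we make no assumption on the reduction of $W$.

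\begin{lemma}\label{lem:HT}
Let $\eta\in H^D(W,\Z_\ell)$ satisfy $\operatorname{HT}(\eta)\neq0$. Then the image of $\eta$ in $H^D_{nr}(W,\Z/\ell^r)$ is non-zero for some $r$.
\end{lemma}
\begin{proof}
Put $R=\OO_{\C_\ell}\langle T_1^{\pm1},\dots,T_D^{\pm1}\rangle$. The analytic space of $W$ over $\C_\ell$ contains a polydisc, and hence an open affinoid $\mathbb T$ with ring of functions $R[1/\ell]$. For $f\in R$ of Gauss norm one, put $R_f=R\langle f^{-1}\rangle$ and $\mathbb T_f=\{|f|=1\}$. Let $R_{f,\infty}$ be obtained from $R_f$ by adjoining all $\ell$-power roots of the $T_i$.

We use the local description of $\operatorname{HT}$ in \cite[Lemmas 5.5 and 5.6]{Scho13a} and \cite[\S3.3]{Scho13b}. The group $H^D(\mathbb T_f,\OO^+/\ell^r)$ is almost isomorphic to $H^D(\Z_\ell^D,R_{f,\infty}/\ell^r)$. The latter has $H^D(\Z_\ell^D,R_f/\ell^r)=R_f/\ell^r$ as a direct summand, compatibly with $f$ and $r$. For $f=1$, the components of $\eta$ in these summands define an element $a\in R[1/\ell]$. Up to a non-zero constant,
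\[
\operatorname{HT}(\eta)|_{\mathbb T}=a\cdot d\log T_1\wedge\dots\wedge d\log T_D .
\]

Suppose that $\eta$ modulo $\ell^r$ vanishes generically. Every dense Zariski open subset contains some $\mathbb T_f$. Moreover, $R/\ell^r\to R_f/\ell^r$ is injective, because the Gauss norm is multiplicative. Hence $a$ has norm at most $|\ell|^r$. If this holds for all $r$, then $a=0$, and so $\operatorname{HT}(\eta)=0$.
\end{proof}

\section{Pairings}\label{sec:pairings}

\subsection{Pairing with a class of coniveau one}
The following operation replaces a factor $E$ by a factor $X$. It should be compared with the action of higher Chow cycles in \cite[\S3]{AZ25}. The coefficients in this subsection are $\Z/2$.

\begin{lemma}\label{lem:transport}
Let $X$ be a smooth complex projective variety and let $E$ be an elliptic curve. Let $b\in H^d(X)$ with $d\geq1$, and let $x,y\in H^1(E)$ satisfy $x\cup y\neq0$. Assume that $b\times x$ vanishes generically. Then for every smooth projective variety $Z$ there is a homomorphism
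\[
\Phi:H^{i+1}_{nr}(Z\times E)\to H^{i+d}_{nr}(Z\times X)
\]
that preserves Galois differences and satisfies $\Phi(a\times y)=a\times b$ for all $a\in H^i_{nr}(Z)$.
\end{lemma}
\begin{proof}
The class $b\times x$ lifts to a class with support in a divisor. At the generic points $P$ of this divisor, purity gives classes $w_P\in H^{d-1}(\C(P))$. They form a cocycle in the Gersten complex, and so define $\phi\in H^1(X\times E,\mathcal H^d)$. Let $\Phi$ be the product with $\phi$ followed by the pushforward:
\[
H^0(Z\times E,\mathcal H^{i+1})\to H^1(Z\times X\times E,\mathcal H^{i+d+1})\to H^0(Z\times X,\mathcal H^{i+d}).
\]
As $\phi$ is defined over a finitely generated field, $\Phi$ preserves Galois differences.

Put $F=\C(X)$. The projection formula gives $\Phi(a\times y)=a\times b'$, where
\[
b'=\sum_{P\in E_F}\operatorname{cores}_{F(P)/F}(w_P\cup y|_P).
\]
This is the image of $\sum_P i_{P*}(w_P)\cup y=b\cup x\cup y$ under the trace map $H^{d+2}(E_F)\to H^d(F)$. Hence $b'=b$.
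\end{proof}

\subsection{A pairing over finite fields}\label{subsec:finite}
Let $C$ be a smooth geometrically connected curve over a finite field $k_0$ of characteristic different from $\ell$. Let
\[
\langle\ ,\ \rangle:\mathcal G_1\otimes\mathcal G_2\to\mathcal Q
\]
be a pairing of finite locally constant sheaves of $\Z/\ell^r$-modules on $C$. Let $C_1\to C$ be a geometrically connected finite \'etale Galois cover on which the three sheaves are constant.

For a finite extension $k=\F_q$ of $k_0$, let $\Sigma\subset C(k)$ be the image of $C_1(k)$. Let $N_0$ be the nodal curve obtained by gluing two copies of $C_k$ along $\Sigma$. There are two maps $\pi_1,\pi_2:N_0\to C_k$. The map $\pi_1$ is the identity on both copies. The map $\pi_2$ is the identity on the first copy and the $q$-power Frobenius $\Fr$ on the second. The canonical isomorphism $\Fr^*\mathcal G_2\simeq\mathcal G_2$ is the identity over $\Sigma$. It therefore identifies $\pi_2^*\mathcal G_2$ with $\pi_1^*\mathcal G_2$.

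A class $\psi\in H^1(C_k,\mathcal G_i)$ restricts to a homomorphism on the fundamental group of $C_{1,k}$, which we also denote by $\psi$.

\begin{lemma}\label{lem:finite}
The following holds for all sufficiently large $k$. Let $\psi_{ij}\in H^1(C_k,\mathcal G_i)$ be finitely many classes such that
\[
\sum_j\langle\pi_1^*\psi_{1j}\cup\pi_2^*\psi_{2j}\rangle=0\in H^2(N_0,\pi_1^*\mathcal Q).
\]
Then for all $\gamma,\gamma'$ in the geometric fundamental group of $C_1$ we have
\[
\sum_j\langle\psi_{1j}(\gamma),\psi_{2j}(\gamma')\rangle+\sum_j\langle\psi_{1j}(\gamma'),\psi_{2j}(\gamma)\rangle=0.
\]
\end{lemma}
\begin{proof}
Let $\mathcal G$ be one of the three sheaves. The Mayer--Vietoris sequence of $N_0$ has a boundary map
\[
\partial:\bigoplus_{s\in\Sigma}H^a(s,\mathcal G)\to H^{a+1}(N_0,\pi_1^*\mathcal G),
\]
whose kernel is the image of $H^a(C_k,\mathcal G)$. For $s\in\Sigma$, evaluation at the Frobenius element identifies $H^1(s,\mathcal G)$ with $H^0(s,\mathcal G)$. We write $\psi(s)$ for the value at $s$ of a class $\psi\in H^1(C_k,\mathcal G)$.

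A torsor that represents $\psi_{2j}$ is \'etale over $C_k$. Its relative Frobenius therefore identifies it with its pullback by $\Fr$. Over $s\in\Sigma$, this identification is the translation by $\psi_{2j}(s)$, up to a universal sign. Hence
\[
\pi_2^*\psi_{2j}=\pi_1^*\psi_{2j}\pm\partial\big((\psi_{2j}(s))_s\big).
\]
The hypothesis becomes
\[
\pi_1^*\sum_j\langle\psi_{1j}\cup\psi_{2j}\rangle\pm\partial\Big(\sum_j\langle\psi_{1j}(s),\psi_{2j}(s)\rangle\Big)_s=0.
\]
Restriction to one copy of $C_k$ shows that the first term is zero. So there is a class $h\in H^1(C_k,\mathcal Q)$ with
\begin{equation}\label{eq:quadratic}
\sum_j\langle\psi_{1j}(s),\psi_{2j}(s)\rangle=h(s)\quad\text{for all }s\in\Sigma.
\end{equation}

Let $G$ be the largest abelian quotient of exponent $\ell^r$ of the fundamental group of $C_{1,k}$. Let $G_0\subset G$ be the image of the geometric fundamental group. The Frobenius elements of the points of $C_1(k)$ lie in a single coset $f+G_0$. The geometric covers of $C_1$ that occur here range over a finite set that is independent of $k$. By the Weil bounds for their twists, the Frobenius elements fill the coset once $k$ is large.

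Thus \eqref{eq:quadratic} holds on all of $f+G_0$, and the $\psi_{ij}$ and $h$ are homomorphisms on $G$. The alternating sum of its values at $f+\gamma+\gamma'$, $f+\gamma$, $f+\gamma'$ and $f$ is the required identity.
\end{proof}

\section{Infiniteness results}\label{sec:inf}

\subsection{The cube of an elliptic curve}
The coefficients in this subsection are $\Z/2$. As in \cite{Nor89,BST97}, we exploit quadratic extensions that vary in an isogeny class. Explicit symbols take the place of the Ceresa cycle and give an exact relation modulo $2$.

\begin{theorem}\label{thm:cube}
Let $E$ be a complex elliptic curve with transcendental $j$-invariant, and let $y\in H^1(E)$. Then $y\times y\times y\in H^3_{nr}(E^3)$ is a Galois difference.
\end{theorem}
\begin{proof}
We may assume that $y\neq0$. We can then write
\[
E:\ v^2=t(t-\alpha)(t-\alpha^{-1}),\qquad y=(t),
\]
with $\alpha$ transcendental. Put $m(t)=(t-\alpha)/(t-\alpha^{-1})$. Then $(m(t))=(t)$ on $E$, and $m(t)m(t^{-1})=\alpha^2$. On $E\times E$ consider the functions
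\[
s=\frac{t_1}{t_2},\qquad
u=\frac{m(s/\alpha)}{m(s\alpha)}=1-\frac{(\alpha-\alpha^{-1})^2s}{(s-1)^2},\qquad
w=\frac{m(t_1)}{m(s\alpha)}.
\]
We have $(w-1)/(w-u)=m(t_2)/m(1/s\alpha)$. Indeed, for fixed $s$, both sides are M\"obius transformations of $t_2$ with the same zero, the same pole and the value $1$ at $t_2=1/s\alpha$. Therefore
\begin{equation}\label{eq:legendre}
\frac{w(w-1)}{w-u}=\alpha^{-2}m(t_1)m(t_2).
\end{equation}
Modulo squares, the right-hand side equals $s$, and hence $1-u$. So $E\times E$ dominates the surface
\[
Y:\ z^2=(1-u)\,w(w-1)(w-u).
\]
This surface is rational, since the equation becomes linear in $1/(1-u)$ after division by $(1-u)^2$. We choose a smooth projective model of $Y$ that is smooth over $u\notin\{0,1,\infty\}$. Its fibre over such a point $u_0$ is the Legendre curve $C_{u_0}$.

We call $u_0$ \emph{admissible} if there is an isogeny $E\to C_{u_0}$ whose pullback on $H^1(-,\Z/2)$ has kernel $\{0,(w)\}$ and image $\{0,y\}$. In that case $(w)\times y$ is the middle K\"unneth component of the graph. Hence it vanishes generically on $C_{u_0}\times E$.

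\begin{claim}\label{claim:symbol}
Let $u_0$ be admissible, and let $s_0,s_0^{-1}$ be the solutions of $u(s)=u_0$. Then
\[
\xi(s_0):=\big((s-s_0)\cup(t_1)\big)\times y
\]
is unramified on $E^3$, and $\xi(s_0)+\xi(s_0^{-1})=y\times y\times y$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:symbol}]
The classes $(t_1)$ and $y$ are unramified, and the poles of $s$ have even order. So $\xi(s_0)$ can only ramify along $Z\times E$, where $Z$ is a component of the curve $s=s_0$. The residue there is a multiple of $(t_1)|_Z\times y$. By \eqref{eq:legendre}, the curve $Z$ dominates $C_{u_0}$, and $(w)$ pulls back to $(t_1)$. Hence the residue vanishes.

Next, consider the class $\zeta=\big(\frac{u-u_0}{1-u}\big)\cup(w)\in H^2(\C(Y))$. It is unramified along horizontal divisors, because $w$ has even order along them. Along a divisor over a point $u\notin\{1,u_0\}$, the first entry is a square in the completion. Along a divisor over $u=1$, the elements $u$ and $u-u_0$ are squares in the completion. There the Steinberg relation gives
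\[
\zeta=(1-u)\cup(w)=(w)\cup(w)+(1-w)\cup(w)+(1-w/u)\cup(w/u)=0.
\]
Thus the only residue of $\zeta$ is the class $(w)$ on $C_{u_0}$. It follows that $\zeta\times y$ is unramified on $Y\times E$. Since $Y$ is rational, $H^3_{nr}(Y\times E)=H^3_{nr}(E)=0$. So $\zeta\times y=0$.

Finally, $(s-s_0)(s-s_0^{-1})$ is a constant multiple of $s(u-u_0)/(1-u)$. Moreover, $(w)-(t_1)$ comes from $\C(s)$, and $H^2(\C(s))=0$. Hence
\[
\xi(s_0)+\xi(s_0^{-1})=\big((s)\cup(t_1)\big)\times y+\zeta\times y=y\times y\times y.\qedhere
\]
\end{proof}

Let $K\subset\C$ be a finitely generated field that contains $\alpha$. For $\sigma\in\Aut(\C/K)$ we have $\sigma\xi(s_0)=\xi(\sigma s_0)$. It remains to find an admissible $u_0$ and such a $\sigma$ with $\sigma s_0=s_0^{-1}$. Up to a square in $\Q(\alpha,u_0)$, the discriminant of the equation for $s_0$ is
\[
\delta=(\alpha+\alpha^{-1})^2-4u_0 .
\]
The field $K_1=K\cap\overline{\Q(\alpha)}$ is finite over $\Q(\alpha)$. Every automorphism of $\overline{\Q(\alpha)}$ over $K_1$ extends to an element of $\Aut(\C/K)$. We may therefore work in $\overline{\Q(\alpha)}$ and regard $\alpha$ as a complex variable.

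Let $\mathbb H$ be the upper half plane. Choose a small disc $\Delta\subset\C\setminus\{0,\pm1,\pm i\}$ over which the Galois closure of $K_1$ is unramified. We may assume that $E=\C/(\Z+\tau(\alpha)\Z)$ over $\Delta$, for a local isomorphism $\tau:\Delta\to\mathbb H$. Let $\lambda:\mathbb H\to\C\setminus\{0,1\}$ be the universal covering given by the Legendre family.

An integral matrix $\gamma$ of positive determinant gives a family of isogenies $E\to C_{\lambda(\gamma\tau(\alpha))}$ over $\Delta$. In particular, $u_0=\lambda(\gamma\tau(\alpha))$ is algebraic over $\Q(\alpha)$. It is admissible whenever $\gamma$ lies in a certain residue class modulo $2$. The matrices of positive determinant in any residue class have dense image in $\operatorname{PGL}_2^+(\mathbb R)$.

There is a real matrix $\gamma$ for which $\delta$ vanishes at the centre of $\Delta$. After composing it with a rotation of $\mathbb H$, we may assume that this zero is simple. By Hurwitz's theorem, $\delta$ then has a simple zero $\alpha_1\in\Delta$ for some integral $\gamma$ in the required residue class. Embed $\overline{\Q(\alpha)}$ into the field of Puiseux series at $\alpha_1$. The local monodromy fixes $K_1(u_0)$ and changes the sign of $\sqrt\delta$. It thus exchanges $s_0$ and $s_0^{-1}$, which proves the theorem.
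\end{proof}

\subsection{Products of two elliptic fibrations}
Let $h:\mathcal E\to\mathcal M$ be the universal elliptic curve over the modular curve $\mathcal M=Y_1(5)$, and let $U\subset\mathcal M_\C$ be a dense open subset. For $i=1,2$, let $g_i:B_i\to U$ be a smooth projective morphism of relative dimension $d_i-2$, with $B_i$ connected. Let $\overline Y_i$ be a smooth projective compactification of the $d_i$-fold $Y_i=B_i\times_U\mathcal E$. Put
\[
W=\overline Y_1\times\overline Y_2,\qquad D=d_1+d_2 .
\]

\begin{theorem}\label{thm:hecke}
Let $\eta_i\in H^{d_i}(\overline Y_i,\Z_\ell)$ for $i=1,2$. There is an integer $c>0$ such that, for every $r$, the image of $c\cdot\eta_1\times\eta_2$ in $H^D_{nr}(W,\Z/\ell^r)$ is a Galois difference.
\end{theorem}
\begin{proof}
Write $\Lambda=\Z/\ell^r$ and $S=U\times U$. We set
\[
V=R^1h_*\Z_\ell,\quad \mathcal L_i=(R^{d_i-2}g_{i*}\Z_\ell)/\text{torsion},\quad \mathcal F_i=\mathcal L_i\otimes V,\quad H_i=H^1(U,\mathcal F_i).
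\]
Since $U$ is affine, $H^2(S,\mathcal F_1\boxtimes\mathcal F_2\otimes\Lambda)=H_1\otimes H_2\otimes\Lambda$.

\medskip
\noindent\emph{Step 1: reduction to $H_1\otimes H_2$.}
The zero section gives algebraic projectors that split $Rh_*\Z_\ell$ as $\Z_\ell\oplus V[-1]\oplus\Z_\ell[-2]$. The last summand is the Gysin image of the zero section. By \cite{Del68}, the complex $Rg_{i*}\Q_\ell$ is the sum of its shifted cohomology sheaves. By the hard Lefschetz theorem, we can choose the inclusions of the summands of degree greater than $d_i-2$ so that they factor through multiplication by an ample class.

Let $\varphi_i:Rg_{i*}\Z_\ell\to\mathcal L_i[2-d_i]$ be a non-zero multiple of the projection onto the middle summand. Together with the projection to $V[-1]$, these morphisms induce maps
\[
\rho_i:R\Gamma(\overline Y_i,\Z_\ell)\to H_i[-d_i]\quad\text{and}\quad\rho:H^D(W,\Lambda)\to H_1\otimes H_2\otimes\Lambda .
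\]

The group $H^{d_i}(Y_i,\Q_\ell)$ is the sum of the groups $H^a(U,R^bg_{i*}\Q_\ell\otimes R^eh_*\Q_\ell)$ with $a\leq1$ and $a+b+e=d_i$. Apart from $H_i\otimes\Q$, each summand has $e=2$ or $b>d_i-2$, and so it vanishes generically. Hence the kernel of $\rho_i$ on $H^{d_i}(\overline Y_i,\Q_\ell)$ lies in the subspace $N^1$ of generically vanishing classes. The intersection form is non-degenerate on $N^1$ by the Hodge--Riemann relations. Therefore $N^1$ and $(\ker\rho_i)^\perp$ span $H^{d_i}(\overline Y_i,\Q_\ell)$.

We may multiply $\eta_i$ by a non-zero integer and change it by a generically vanishing class. So we may assume that $\eta_i$ is Poincar\'e dual to $\mu_i\circ\rho_i$ for some $\mu_i:H_i\to\Z_\ell$. Then
\begin{equation}\label{eq:dual}
\deg\big(\theta\cup(\eta_1\times\eta_2)\big)=\pm(\mu_1\otimes\mu_2)(\rho(\theta))\quad\text{for all }\theta\in H^D(W,\Lambda).
\end{equation}

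\medskip
\noindent\emph{Step 2: an auxiliary Hecke correspondence.}
For a prime $m\nmid5\ell$, let $\mathcal M'\to\mathcal M$ parametrize the subgroups of order $m$. Let $p_1,p_2:\mathcal M'\to\mathcal M$ be the maps given by the source and the target of the universal $m$-isogeny. Put $U'=p_1^{-1}U\cap p_2^{-1}U$. The isogeny and the cup product pair $p_1^*V$ with $p_2^*V$. On $U'$ we obtain a pairing
\[
\langle\ ,\ \rangle:p_1^*\mathcal F_1\otimes p_2^*\mathcal F_2\to\mathcal Q:=p_1^*\mathcal L_1\otimes p_2^*\mathcal L_2 .
\]
We denote the stalks of these three sheaves at a base point by $F_1$, $F_2$ and $Q$.

Let $\Pi$ be the \'etale fundamental group of $U'$. Let $\Pi_r$ be the kernel of its action on $p_1^*V$, $p_1^*\mathcal L_1$ and $p_2^*\mathcal L_2$ modulo $\ell^r$, and let $\Pi_\infty=\bigcap_r\Pi_r$. A class in $H_i$ restricts to a homomorphism $\Pi_\infty\to F_i$. For $\vartheta=\sum_j\psi_{1j}\otimes\psi_{2j}\in H_1\otimes H_2$ and $\gamma,\gamma'\in\Pi_\infty$, put
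\[
\beta_\vartheta(\gamma,\gamma')=\sum_j\langle\psi_{1j}(\gamma),\psi_{2j}(\gamma')\rangle+\sum_j\langle\psi_{1j}(\gamma'),\psi_{2j}(\gamma)\rangle\in Q .
\]
For $\vartheta\in H_1\otimes H_2\otimes\Lambda$, the same formula defines $\beta_\vartheta$ on $\Pi_r\times\Pi_r$, with values in $Q\otimes\Lambda$. The following claim is a form of Ihara's lemma.

\begin{claim}\label{claim:ihara}
For $m$ large, there is an integer $c_1>0$ with the following property. For every $r$ and every $\vartheta\in H_1\otimes H_2\otimes\Lambda$ with $\beta_\vartheta=0$, we have $c_1\vartheta=0$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:ihara}]
The $\Z_\ell$-module $H_1\otimes H_2$ is finitely generated. So it suffices to show that $\vartheta\mapsto\beta_\vartheta$ is injective after tensoring with $\Q$. We use $\Q_\ell$-coefficients throughout this proof.

By \cite[4.2.6, 4.2.9]{Del71}, the $\ell$-adic Lie group $\Pi/\Pi_\infty$ has semisimple Lie algebra. Its finite-dimensional representations are thus semisimple and have no $H^1$. In particular, $H_i\to\Hom(\Pi_\infty,F_i)$ is injective.

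Let $\Psi_i\in H^1(U,\Hom(H_i,\mathcal F_i))$ be the tautological class. Let $\widetilde{\mathcal N}_i$ be the corresponding extension of $\Q_\ell$ by $\Hom(H_i,\mathcal F_i)$. Its monodromy group has an open normal pro-$\ell$ subgroup, so it does not have $\operatorname{PSL}_2(\F_m)$ as a quotient for large $m$. The cover $p_i$ is dominated by a Galois cover with group $\SL_2(\F_m)$. Hence, for large $m$, the sheaves $\widetilde{\mathcal N}_i$ and $p_i^*\widetilde{\mathcal N}_i$ have the same monodromy group. We fix such an $m$.

Let $P_i\subset\Hom(H_i,F_i)$ be the span of $\Psi_i(\Pi_\infty)$. Let $P\subset P_1\oplus P_2$ be the span of $(\Psi_1,\Psi_2)(\Pi_\infty)$. These are $\Pi$-modules. We show that $M=(P_1\oplus P_2)/P$ is zero.

Suppose that $M\neq0$. By semisimplicity, the surjections $P_i\to M$ extend to $\Pi$-linear maps $a_i:\Hom(H_i,F_i)\to M$. The classes $a_1\Psi_1$ and $-a_2\Psi_2$ in $H^1(\Pi,M)$ have the same non-zero restriction to $\Pi_\infty$. So they are equal, and they define a non-split extension $\mathcal N$ of $\Q_\ell$ by $M$. It is a quotient of $p_i^*\widetilde{\mathcal N}_i$ for both $i$. By the choice of $m$, there are local systems $\mathcal N_i$ on $U$, with the same monodromy group as $\mathcal N$, such that
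\[
p_1^*\mathcal N_1\simeq\mathcal N\simeq p_2^*\mathcal N_2 .
\]

Let $\Gamma$ be the amalgam of two copies of the topological fundamental group of $\mathcal M$ along that of $\mathcal M'$, taken with respect to $p_1$ and $p_2$. It is a congruence subgroup of $\SL_2(\Z[1/m])$; see \cite[II.1.4]{Ser80}. Let $R_i\subset\mathcal M(\C)$ be the finite set of points at which $\mathcal N_i$ ramifies. Since the $p_i$ are \'etale, $p_1^{-1}R_1=p_2^{-1}R_2$. The preimage of this set in $\mathbb H$ is discrete and stable under $\Gamma$. As $\Gamma$ is dense in $\SL_2(\mathbb R)$, the set is empty.

Thus the $\mathcal N_i$ extend to $\mathcal M$, and $\mathcal N$ is a representation of $\Gamma$. The closure of its image is the monodromy group of $\mathcal N$. By \cite[Th\'eor\`eme 5]{Ser70}, a finite-dimensional representation of $\Gamma$ in characteristic zero is algebraic on a subgroup of finite index, and is therefore semisimple. This contradicts the fact that $\mathcal N$ does not split. Hence $P=P_1\oplus P_2$.

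Now let $\vartheta\neq0$. Evaluation at $\vartheta$ is a $\Pi\times\Pi$-linear map
\[
P_1\otimes P_2\to F_1\otimes F_2=Q\otimes V\otimes V .
\]
It is non-zero by the injectivity noted above. Apply all linear forms on $Q$ to its image. The resulting vectors span a non-zero $\Pi\times\Pi$-submodule of $V\otimes V$, and so they span $V\otimes V$, because $V$ is absolutely irreducible. Hence the composite $P_1\otimes P_2\to Q$ with $\langle\ ,\ \rangle$ is non-zero. This composite is the restriction of the bilinear form $\beta_\vartheta$ on $P\times P$ to $(P_1\oplus0)\times(0\oplus P_2)$. So $\beta_\vartheta\neq0$.
\end{proof}

\noindent\emph{Step 3: the automorphism $\sigma$ and a nodal curve.}
Fix $r$ and a finitely generated field $K\subset\C$. From now on, all sheaves are reduced modulo $\ell^r$. Let $U_1\to U'$ be the cover that corresponds to $\Pi_r$. Let $U_2\to U_1$ be the maximal abelian \'etale cover of exponent $\ell^r$.

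We enlarge $K$ so that all varieties, sheaves and morphisms above are defined over $K$, and so that $\Aut(\C/K)$ acts trivially on $H^*(U,\mathcal F_i)$. We spread out $U$, the sheaves and the Galois covers $U_2\to U_1\to U'$ over a finitely generated ring with fraction field $K$. We may assume that $U_2$ has geometrically connected fibres, and that the sheaves are constant on $U_1$.

Choose a prime $p\nmid5m\ell$ and an isomorphism $\C\simeq\overline\Q_p$ that maps this ring into the integers of a finite extension $K_0$ of $\Q_p$. Let $k_0$ be the residue field of $K_0$. Let $C$ be the ordinary locus of $U'_{k_0}$, and let $C_1$ be its preimage in $U_1$. We apply \S\ref{subsec:finite} with $\mathcal G_i=p_i^*\mathcal F_i$, and we fix a field $k=\F_q$ as in Lemma \ref{lem:finite}.

Let $\sigma\in\Gal(\C/K_0)$ be a lift of the $q$-power Frobenius, and let $F$ be its fixed field. Then $\Gal(\C/F)\simeq\Gal(\overline k/k)\simeq\widehat\Z$. So the valuation ring $\OO$ of $F$ has residue field $k$ and satisfies the hypothesis of Lemma \ref{lem:sp}.

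We lift the curve $N_0$ to $\OO$. Let $\mathcal T_1$ be the complement of the supersingular points in $U'_\OO$, mapped diagonally to $U'\times U'$. Next, consider the moduli scheme over $\mathcal M'_\OO$ of subgroup schemes of $\mathcal E$ that are locally isomorphic to $\mu_q$. It is open in the modular scheme of level $\Gamma_0(q)$ of \cite{KM85}, and it is \'etale over $\mathcal M'_\OO$ by the rigidity of groups of multiplicative type. Dividing by the subgroup gives a second map to $\mathcal M'_\OO$. Let $\mathcal T_2$ be the open part on which both maps land in $U'$.

In characteristic $p$, such a subgroup exists exactly on the ordinary locus, where it is the kernel of the $q$-power Frobenius. So the special fibre of $\mathcal T_2$ is $C_k$, its map to $U'\times U'$ is $(\mathrm{id},\Fr)$, and the isogeny is the relative Frobenius. This is the part of the Eichler--Shimura congruence that we need.

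For $s\in\Sigma$, let $\tilde s\in\mathcal T_1(\OO)$ be the Serre--Tate canonical lift. The Frobenius endomorphism of $\mathcal E_s$ lifts to an endomorphism $f_s$ of $\mathcal E_{\tilde s}$ that preserves the level structure. Its kernel defines a section of $\mathcal T_2$ above $(\tilde s,\tilde s)$. We glue $\mathcal T_1$ and $\mathcal T_2$ along these sections. This gives a curve $\mathcal T$ over $\OO$ with special fibre $N_0$, together with a map
\[
\iota:\mathcal T\to U'\times U'\xrightarrow{p_1\times p_2}S .
\]

On each $\mathcal T_i$, there is an isogeny $\phi$ from the first universal elliptic curve to the second. On $\mathcal T_1$ it is the $m$-isogeny, and on $\mathcal T_2$ it is the composite of the $q$-isogeny and the $m$-isogeny. Along $\tilde s$, the two differ by $f_s$, which acts trivially on $V$ because $s\in\Sigma$. Hence the pairings $v\otimes v'\mapsto v\cup\phi^*v'$ glue to a map
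\[
e:\iota^*(V\boxtimes V)\to\Lambda .
\]
The relative Frobenius induces the canonical isomorphism $\Fr^*V\simeq V$. So on $N_0$, the induced map $e:\iota^*(\mathcal F_1\boxtimes\mathcal F_2)\to\iota^*(\mathcal L_1\boxtimes\mathcal L_2)$ is the pairing of Lemma \ref{lem:finite}.

\medskip
\noindent\emph{Step 4: invariant linear forms.}
Let $\mu:H^D_{nr}(W,\Lambda)\to\Lambda$ be a $\sigma$-invariant linear form. Let $\theta\in H^D(W,\Lambda)$ be the Poincar\'e dual of its restriction to $H^D(W,\Lambda)$. Write $N=\mathcal T_F$.

\begin{claim}\label{claim:lift}
The class $\rho(\theta)$ lifts to a class $\vartheta_F\in H^2(S_F,\mathcal F_1\boxtimes\mathcal F_2)$ such that $e(\iota^*\vartheta_F)=0$ on $N$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:lift}]
Let $\mathcal A\to S$ be the product of the two universal elliptic curves, and let $a:\mathcal A_N\to N$ be its pullback. By relative duality, the composite
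\begin{equation}\label{eq:functional}
Ra_*\Lambda\to\iota^*(V\boxtimes V)[-2]\xrightarrow{e}\Lambda[-2]
\end{equation}
is a class in $H^2(\mathcal A_N,\Lambda)$. Over each generic point of $N$, it is the class of a divisor, namely the graph of $\phi$ modified by the projectors of Step 1. So it vanishes on a dense open subset $\mathcal A^\circ\subset\mathcal A_N$. Equivalently, \eqref{eq:functional} is zero on $R(a|_{\mathcal A^\circ})_!\Lambda$.

Let $Z_0\subset\mathcal A_F$ be the closure of the image of $\mathcal A_N\setminus\mathcal A^\circ$. It has dimension at most two. Let $Z\subset W_F$ be the closure of its preimage under $Y_1\times Y_2\to\mathcal A$. Then $\dim Z\leq D-2$, so the classes on $W\setminus Z$ are unramified.

By duality, $\mu$ defines a $\sigma$-invariant lift of $\theta$ to $H^D_c(W\setminus Z,\Lambda)$. As $F$ has cohomological dimension one, this lift is defined over $F$. Hence $\theta$ comes from a class $\theta_F\in H^D(W_F,\Lambda)$ that vanishes on $Z$.

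The morphism $\varphi_1\boxtimes\varphi_2$ takes $\theta_F$ to a class in $H^4(\mathcal A_F,\mathcal L_1\boxtimes\mathcal L_2)$, which vanishes on $Z_0$ by proper base change. Let $\vartheta_F$ be the image of this class under the projection to $V\boxtimes V$. The pullback of the class to $\mathcal A_N$ vanishes on the complement of $\mathcal A^\circ$. So it comes from $R(a|_{\mathcal A^\circ})_!\Lambda\otimes\iota^*(\mathcal L_1\boxtimes\mathcal L_2)$, and it is killed by \eqref{eq:functional}.
\end{proof}

Before reduction modulo $\ell^r$, the complex $R\Gamma(U,\mathcal F_i)$ is a sum of shifts of $\Z_\ell$ and of a finite group. Hence the cokernel of the K\"unneth map
\[
(H^1\otimes H^0)\oplus(H^0\otimes H^1)\to H^1(S,\mathcal F_1\boxtimes\mathcal F_2)
\]
is killed by an integer $c_2>0$ that is independent of $r$. We deduce that
\[
c_2\vartheta_F=\sum_j\psi_{1j}\times\psi_{2j}\quad\text{with }\psi_{ij}\in H^1(U_F,\mathcal F_i).
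\]
Indeed, all geometric classes on $U$ lift to $U_F$. After subtracting products of this form, we may thus assume that $\vartheta_F$ lies in $H^1(F,H^1(S,\mathcal F_1\boxtimes\mathcal F_2))$. Let $\chi$ generate $H^1(F,\Lambda)$. Then $c_2\vartheta_F$ is a sum of classes $\psi\times(\chi\cup v)$ and $(\chi\cup v)\times\psi$, where $v$ has degree zero and $\psi$ has degree one.

By Lemma \ref{lem:sp}, the classes $\psi_{ij}$ extend to $U_\OO$. By the same lemma and the Mayer--Vietoris sequence, restriction from $\mathcal T$ to $N$ is an isomorphism on cohomology. So $e(\iota^*\sum_j\psi_{1j}\times\psi_{2j})$ vanishes on $\mathcal T$, and hence on $N_0$. Thus Lemma \ref{lem:finite} applies to the specializations of the $\psi_{ij}$.

Over $\overline\Z_p$, the restrictions of the $\psi_{ij}$ to $U_1$ are homomorphisms on $\Gal(U_2/U_1)$. The geometric fundamental group of $C_1$ surjects onto this group, because the special fibre of $U_2$ is geometrically connected. Lemma \ref{lem:finite} therefore says that $\beta_{c_2\rho(\theta)}=0$. By Claim \ref{claim:ihara}, we get $c_1c_2\rho(\theta)=0$.

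Put $c=c_1c_2$. By \eqref{eq:dual}, every $\sigma$-invariant linear form $\mu$ kills $c\cdot\eta_1\times\eta_2$. Linear forms separate the elements of any $\Lambda$-module. So this class lies in $(\sigma-1)H^D_{nr}(W,\Lambda)$. Since $\sigma$ fixes $K$, and $c$ depends neither on $K$ nor on $r$, the theorem follows.
\end{proof}

\section{Construction}\label{sec:construction}

In this section we prove Theorem \ref{thm:theta}. The coefficients are $\Z/2$.

Let $\mathbb H_n$ be the Siegel upper half space. For $\Omega\in\mathbb H_n$, put $A_\Omega=\C^n/(\Z^n+\Omega\Z^n)$. Let $x_1,\dots,x_n\in H^1(A_\Omega)$ be the characters of the period lattice that vanish on $\Omega\Z^n$ and are the coordinate functions on $\Z^n$. Write
\[
\Theta(z,\Omega)=\sum_{a\in\Z^n}\exp(\pi i\,a^t\Omega a+2\pi i\,a^tz).
\]

\begin{proposition}\label{prop:pfister}
If $\Theta(0,\Omega/2)=0$, then $x_1\cup\dots\cup x_n$ vanishes generically on $A_\Omega$.
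\end{proposition}
\begin{proof}
For $\epsilon\in\{0,1\}^n$, let $\Theta_\epsilon(z)$ be the above series summed over $a\in\Z^n+\epsilon/2$. The quotient $\Theta_\epsilon/\Theta_0$ is invariant under $\Omega\Z^n$. Translation by $v\in\Z^n$ multiplies it by $(-1)^{\epsilon\cdot v}$. Hence $f_\epsilon=(\Theta_\epsilon/\Theta_0)^2$ is a non-zero rational function on $A_\Omega$, with Kummer class $\sum_i\epsilon_ix_i$. So the diagonal quadratic form with the $2^n$ coefficients $f_\epsilon$ is the Pfister form of the symbol $x_1\cup\dots\cup x_n$.

The substitution $(a,a')\mapsto(a+a',a-a')$ in the double series gives the classical identity
\[
\sum_\epsilon\Theta_\epsilon(z)^2=\Theta(z,\Omega/2)\,\Theta(0,\Omega/2).
\]
By assumption, $\sum_\epsilon f_\epsilon=0$. So the Pfister form is isotropic. The symbol of an isotropic Pfister form vanishes in Milnor $K$-theory modulo $2$ \cite{EL72}, and hence in Galois cohomology.
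\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
The group $\Sp_{2g}(\Z)$ acts transitively on the Lagrangian subspaces of $\F_2^{2g}$. So we may write $A=A_\Omega$ with $b_L=x_1\cup\dots\cup x_g$. Put $n=g+1$ and
\[
\mathcal D=\{\Omega'\in\mathbb H_n\mid\Theta(0,\Omega'/2)=0\}.
\]
This is a non-empty analytic hypersurface. Indeed, $\Sp_{2n}(\Z)$ permutes the even theta constants transitively up to nowhere vanishing factors. For $n\geq2$, one of them vanishes on the diagonal matrices.

Consider the curve $\tau\mapsto\Omega_\tau=\operatorname{diag}(\Omega,\tau)$ in $\mathbb H_n$. The group $\Sp_{2n}(\mathbb R)$ acts transitively on $\mathbb H_n$, and the stabilizer of a point acts irreducibly on its tangent space. So some translate of this curve meets $\mathcal D$ transversally at a smooth point.

By weak approximation, the matrices $\gamma\in\Sp_{2n}(\Z_{(2)})$ with $\gamma\equiv1\bmod2$ are dense in $\Sp_{2n}(\mathbb R)$. By Hurwitz's theorem, there are such a matrix $\gamma$ and a point $\tau$ with $\gamma\Omega_\tau\in\mathcal D$.

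Let $E=\C/(\Z+\tau\Z)$, so that $A_{\Omega_\tau}=A\times E$. Let $x\in H^1(E)$ be the class given by $x_n$. An odd multiple of the quasi-isogeny defined by $\gamma$ is an isogeny $A\times E\to A_{\gamma\Omega_\tau}$. Since $\gamma\equiv1\bmod2$, it pulls each $x_i$ back to $x_i$. Hence $b_L\times x$ vanishes generically by Proposition \ref{prop:pfister}.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Powers of abelian varieties and of curves}
Let $\OO$ be the valuation ring of the field $\overline{\C((t))}$. We call a complex abelian variety \emph{totally degenerate} if, after some field isomorphism $\C\simeq\overline{\C((t))}$, it extends to a semi-abelian scheme over $\OO$ whose special fibre is a torus.

\begin{theorem}\label{thm:degenerate}
Let $A$ be a totally degenerate principally polarized complex abelian variety of dimension $g\geq1$. Then for all $n\geq3$ and all $3g\leq i\leq ng$, the groups $H^i_{nr}(A^n,\Z/2)$ and $\CH^{i-1}(A^n,i-3\,;\Z/2)$ are infinite.
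\end{theorem}
\begin{proof}
Let $\mathcal A$ be the semi-abelian model, and let $T=\mathbb G_m^g$ be its special fibre, with coordinates $T_1,\dots,T_g$. The subgroup $T[2]\subset A[2]$ is Lagrangian. Choose a complementary Lagrangian subgroup $L$.

The $A[2]$-torsor given by multiplication by $2$ on $A$ specializes to the torsor induced from the squaring map of $T$. So the annihilator of $L$ has a basis $x_1,\dots,x_g$ with $sp(x_j)=(T_j)$. A product of Kummer classes of distinct coordinates of a torus has a non-zero iterated residue. By Lemma \ref{lem:sp} for $\mathcal A^n$, no product of distinct classes among the $ng$ pullbacks of the $x_j$ vanishes generically on $A^n$.

Put $b=b_L$, and let $E$ and $x$ be as in Theorem \ref{thm:theta}. Then $j(E)$ is transcendental. Otherwise $E$ would have a constant model over $\OO$. The class $b\times x$ would then specialize to $\big((T_1)\cup\dots\cup(T_g)\big)\times x$, which has iterated residue $x\neq0$. This contradicts Lemma \ref{lem:sp}.

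Choose $y\in H^1(E,\Z/2)$ with $x\cup y\neq0$. By Theorem \ref{thm:cube}, the class $y\times y\times y$ is a Galois difference. We apply Lemma \ref{lem:transport} to each of the three factors and find that $b\times b\times b$ is a Galois difference on $A^3$. Its exterior product with $i-3g$ further distinct classes $x_j$ from the remaining factors is a non-zero Galois difference on $A^n$. We conclude by Lemma \ref{lem:difference} and \eqref{eq:BL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
A very general point of $\mathcal A_g$ or of $\mathcal M_g$ is generic over $\overline\Q$. There is a formal arc with this generic point through any boundary point of a toroidal compactification of $\mathcal A_g$, respectively of $\overline{\mathcal M}_g$. Hence $A$ is totally degenerate. Likewise, after an isomorphism $\C\simeq\overline{\C((t))}$, the curve $C$ has a stable model over $\OO$ whose special fibre is $\mathbb P^1$ with $g$ pairs of points $(a_j,a_j')$ identified. So $JC$ is totally degenerate, and Theorem \ref{thm:degenerate} applies to $A$ and to $JC$.

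It remains to treat $C^{3g}$. Let $b$, $E$, $x$ and $y$ be chosen for $JC$ as in the proof of Theorem \ref{thm:degenerate}. Let $b'$ be the pullback of $b$ along the Abel--Jacobi map $C^g\to JC$. As this map is dominant, $b'\times x$ vanishes generically. By Theorem \ref{thm:cube} and Lemma \ref{lem:transport}, the class $b'\times b'\times b'$ is a Galois difference.

The Abel--Jacobi map extends to the smooth locus of the stable model. On the special fibre, with coordinates $z_1,\dots,z_g$, we may take $T_j=\prod_\nu(z_\nu-a_j)/(z_\nu-a_j')$ up to constants. Therefore $sp(b')$ has iterated residue $1$ along $z_1=a_1,\dots,z_g=a_g$. By Lemma \ref{lem:sp}, the class $b'\times b'\times b'$ does not vanish generically. We conclude as before.
\end{proof}

\subsection{Varieties with a holomorphic form of top degree}
Let $X$ be a smooth complex projective $d$-fold. We say that $X$ is \emph{of elliptic type} if there are
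\begin{enumerate}
\item a smooth projective $d$-fold $\overline Y$ that is birational to the total space of a non-isotrivial family of elliptic curves, and
\item a correspondence $\Gamma\in\CH^d(\overline Y\times X)$ such that $\Gamma_*:H^0(\overline Y,\Omega^d)\to H^0(X,\Omega^d)$ is non-zero.
\end{enumerate}
For example, this holds if $H^0(X,\Omega^d)\neq0$ and such a variety $\overline Y$ dominates $X$.

\begin{theorem}\label{thm:elliptic-type}
Let $X_1$ and $X_2$ be of elliptic type, and let $D=\dim X_1+\dim X_2$. Then $H^D_{nr}(X_1\times X_2,\Z/\ell)$ is infinite for every prime $\ell$.
\end{theorem}
\begin{proof}
Let $(\overline Y_i,\Gamma_i)$ be as in the definition, and let $d_i=\dim X_i$. Pushforward along a generically finite dominant map is surjective on forms of top degree. So we may pass to a cover on which the elliptic family has a point of order $5$. Its base then dominates $\mathcal M$. After changing the birational model and shrinking $\mathcal M$, we are in the situation of Theorem \ref{thm:hecke}.

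The Hodge--Tate map is surjective and commutes with $\Gamma_{i*}$. Hence there are classes $\eta_i\in H^{d_i}(\overline Y_i,\Z_\ell)$ with $\operatorname{HT}(\Gamma_{i*}\eta_i)\neq0$. Let $c$ be as in Theorem \ref{thm:hecke}, and put
\[
\eta=c\cdot\Gamma_{1*}\eta_1\times\Gamma_{2*}\eta_2 .
\]
Then $\operatorname{HT}(\eta)\neq0$. By Lemma \ref{lem:HT}, the image of $\eta$ in $H^D_{nr}(X_1\times X_2,\Z/\ell^r)$ is non-zero for some $r$. By Theorem \ref{thm:hecke} and Lemma \ref{lem:difference}, this image is a Galois difference. So the group is infinite, and hence so is $H^D_{nr}(X_1\times X_2,\Z/\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kodaira}]
The geometric generic fibre of the Iitaka fibration of $X$ has Kodaira dimension zero and a non-zero form of top degree. If $\kappa(X)=d-1$, it is an elliptic curve. So $X$ is of elliptic type when the fibration is not isotrivial.

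Suppose that $\kappa(X)=d-2$. The fibre is then birational to a K3 surface or to an abelian surface. By Chen and Gounelas \cite[Theorem A]{CG22}, every projective K3 surface over an algebraically closed field of characteristic zero is covered by a one-parameter family of curves of geometric genus one with non-constant moduli. In the K3 case, we spread this family out over a finite cover of the base. This shows that $X$ is of elliptic type.

In the abelian case, a generically finite cover $X'$ of $X$ is birational to an abelian scheme of relative dimension two. The involution $-1$ acts trivially on its $d$-forms. So these descend to a smooth projective model $X''$ of the quotient, which is fibred in Kummer surfaces. By the K3 case, $X''$ is dominated by a non-isotrivial elliptic family $\overline Y$ of dimension $d$. The composite of the correspondences from $\overline Y$ to $X''$, from $X''$ to $X'$ and from $X'$ to $X$ is surjective on $d$-forms. Hence $X$ is again of elliptic type.

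Finally, if $\kappa(X)=d-1$, then $\kappa(X^2)=\dim X^2-2$. So $X^2$ is of elliptic type by the cases just treated. In every case, $W$ is the square of a variety of elliptic type. The result follows from Theorem \ref{thm:elliptic-type} and \eqref{eq:BL}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surfaces}]
A surface with $p_g>0$ that is not of general type has Kodaira dimension $0$ or $1$. So this is the case $d=2$ of Theorem \ref{thm:kodaira}.
\end{proof}

\end{document}
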